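\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Global phase selection and routes to traveling states in a nonreciprocal pattern-forming system with O(2)-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase diagram of the nonreciprocal Swift-Hohenberg model is known from simulations, linear stability analysis and a local Takens-Bogdanov normal form. We prove global statements for its one-mode approximation. Off the drift-pitchfork surface, all stable states are steady whenever no traveling wave exists. In an explicit unbounded parameter region, traveling waves attract every initial state without mirror symmetry. Their Hopf bifurcation is supercritical for all parameter values. Together, these results decide whether the route from steady to traveling states is direct, except in one explicit band of parameters. The criterion is necessary and sufficient in a full neighborhood of the codimension-three point, where the normal form degenerates. We also obtain a reentrant route, and we transfer the selection results to the field equations at weak driving and coupling.
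\end{abstract}

\maketitle

\begin{quotation}
When one pattern chases another, the pair may rest, travel or oscillate. Bifurcation theory describes how these states are born, but it rarely tells which of them an arbitrary initial condition will reach. For systems at equilibrium, the free energy helps to answer this question. Here we construct a substitute for the free energy of a standard nonreciprocal model and use it to determine the final state in large parts of the phase diagram.
\end{quotation}

\section{Introduction}

Nonreciprocal interactions can set stationary patterns in motion~\cite{You,Fruchart}. A minimal example is the two-field nonreciprocal Swift-Hohenberg (NRSH) model. Besides the Null state, it has steady states (SS), traveling waves (TW), standing waves (SW) and modulated waves (MW)~\cite{Fruchart,T24}.

The most complete account of these phases is due to Tateyama \emph{et al.}~\cite{T26}, who build on Ref.~\onlinecite{T24}. They reduce the one-mode approximation to the O(2)-symmetric Takens-Bogdanov (TB) normal form of Dangelmayr and Knobloch~\cite{DK}. They find that the sign of the asymmetry $\delta$ between the species decides whether stable SW and MW accompany the onset of pattern formation. Further from onset, they map the routes from SS to TW by combining local bifurcation conditions with continuation and simulation. They also identify a codimension-three point at which the normal form degenerates, and leave its unfolding open. A recent extension to two dimensions~\cite{Straka} derives a one-mode threshold for the onset of motion.

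These methods do not exclude attractors that are disconnected from the known branches. This is a real concern, since the TB normal form itself has chaotic solutions for other values of its coefficients~\cite{RK}. To our knowledge, no global convergence result is available for the one-mode equations in the regime where gradient arguments fail. The supercriticality of the transition from TW to MW has been reported for particular parameter values~\cite{T24,T26}, but not derived in general.

Here we replace the onset criterion of Ref.~\onlinecite{T26} by statements that hold at finite distance from onset and for all initial conditions. The main tool is a Lyapunov function that is singular on the mirror-symmetric states. All results are analytical.

Section~\ref{sec:eq} introduces the equations, and Section~\ref{sec:phase} gives the global phase diagram. Section~\ref{sec:hopf} treats the Hopf bifurcation and Section~\ref{sec:routes} the routes to traveling states. Section~\ref{sec:pde} returns to the field equations, and Section~\ref{sec:conc} states what remains open. The longer proofs are in the appendices.

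\section{Governing equations}\label{sec:eq}

On a periodic domain of length $2\pi/k_c$, the NRSH model reads
\begin{equation}\label{eq:pde}
\begin{aligned}
\partial_t\phi&=[\varepsilon+\delta-(k_c^2+\partial_x^2)^2]\phi-\phi^3-(\chi+\alpha)\psi,\\
\partial_t\psi&=[\varepsilon-\delta-(k_c^2+\partial_x^2)^2]\psi-\psi^3-(\chi-\alpha)\phi .
\end{aligned}
\end{equation}
As in Ref.~\onlinecite{T26}, we take reciprocal coupling $\chi>0$ and nonreciprocal coupling $\alpha\ge0$. The one-mode approximation for the complex amplitudes of the critical mode is
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot\phi_1&=(\varepsilon+\delta-3|\phi_1|^2)\phi_1-(\chi+\alpha)\psi_1,\\
\dot\psi_1&=(\varepsilon-\delta-3|\psi_1|^2)\psi_1-(\chi-\alpha)\phi_1 .
\end{aligned}
\end{equation}
The larger of $\sqrt3|\phi_1|$ and $\sqrt3|\psi_1|$ obeys $\dot r\le(C_0-r^2)r$, where $C_0=\varepsilon+|\delta|+\alpha+\chi$. Hence all orbits are bounded. For $\varepsilon>0$, their limit sets satisfy
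\begin{equation}\label{eq:bound}
3|\phi_1|^2\le C_0,\qquad 3|\psi_1|^2\le C_0 .
\end{equation}

For $\varepsilon>0$ and $\alpha>\chi$ we define
\begin{equation}
\begin{gathered}
\kappa=\frac{\chi\varepsilon}{\alpha},\qquad a=\varepsilon+\kappa,\qquad b=\varepsilon-\kappa,\qquad g=\delta-\kappa,\\
\omega=\sqrt{\alpha^2-\chi^2},\qquad \Omega^2=\omega^2-g^2 .
\end{gathered}
\end{equation}
Then $a>b>0$, while $\Omega^2$ can have either sign. We put $\phi_1=\sqrt{a/3}\,u$ and $\psi_1=\sqrt{b/3}\,v$, and introduce
\begin{equation}
\begin{gathered}
X=|u|^2=1+p,\qquad Y=|v|^2=1+q,\qquad R+\mathrm iL=\bar uv,\\
I=X+Y=2+s,\qquad D=X-Y,\qquad P_\pm=ap^2\pm bq^2,\\
\tau=-ap-bq=-\varepsilon s-\kappa D .
\end{gathered}
\end{equation}
Such Stokes variables are standard for coupled optical modes~\cite{Hassan}. They satisfy $XY=R^2+L^2$.

Equations~\eqref{eq:ode} become $\dot u=(g-ap)u-\omega v$ and $\dot v=-(g+bq)v+\omega u$. This gives
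\begin{equation}\label{eq:stokes}
\begin{aligned}
\dot X&=2(g-ap)X-2\omega R,&\qquad \dot R&=\tau R+\omega D,\\
\dot Y&=-2(g+bq)Y+2\omega R,& \dot L&=\tau L .
\end{aligned}
\end{equation}
Two consequences are used repeatedly:
\begin{align}
\dot I&=\tau I+(2g-\kappa s-\varepsilon D)D=2gD+2\tau-2P_+,\label{eq:I}\\
\dot P_-&=4g(P_+-\tau)+4\omega\tau R-4a^2p^2X+4b^2q^2Y.\label{eq:P}
\end{align}

The invariant set $L=0$ consists of the mirror-symmetric states, which are the translates of the real plane $(u,v)\in\mathbb R^2$. It contains all SS and SW. An orbit in this set is \emph{drift-unstable} if $\int_0^t\tau\,dt'\to+\infty$. By Eq.~\eqref{eq:stokes}, an infinitesimal asymmetry then grows without bound.

The two TW are the fixed points
\begin{equation}\label{eq:TW}
p=q=0,\qquad R=g/\omega,\qquad L=\pm\Omega/\omega .
\end{equation}
They exist exactly when $\varepsilon>0$, $\alpha>\chi$ and $\Omega^2>0$, and they have frequency $\Omega$. The surface $\Omega^2=0$ is the drift-pitchfork bifurcation. The characteristic polynomial at a TW is (Appendix~\ref{app:hopf})
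\begin{equation}\label{eq:char}
\lambda^3+4\varepsilon\lambda^2+2(\mathcal H+\Omega^2)\lambda+8\varepsilon\Omega^2,\qquad
\mathcal H=\Omega^2+2ab+(a-b)g .
\end{equation}
The TW are therefore linearly stable exactly when $\mathcal H>0$. These local conditions agree with those of Ref.~\onlinecite{T26}.

\section{Phase diagram}\label{sec:phase}

States that differ by a translation are identified throughout. We call an SS, or the pair of TW, \emph{selected} if it is linearly stable and every orbit either converges to it or is mirror-symmetric and drift-unstable. A selected state thus attracts all initial data with $L\ne0$, and no other stable state exists.

\begin{theorem}\label{th:main}
The following holds for Eqs.~\eqref{eq:ode}.
\begin{enumerate}
\item[(a)] If $\varepsilon\le0$ or $\alpha\le\chi$, every orbit approaches the set of steady states, including the Null state.
\item[(b)] If $\varepsilon>0$, $\alpha>\chi$ and $\Omega^2<0$, one SS is selected. It is in-phase for $g>0$ and anti-phase for $g<0$.
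\item[(c)] If the TW exist, they are selected provided that
\begin{equation}\label{eq:cond}
(\alpha^2-3\chi^2)\varepsilon+2\alpha\chi\delta\ge0
\end{equation}
or $\Omega^2>|g|C_0$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:cond} is equivalent to $ab+(a-b)g\ge0$, so it holds whenever $g\ge0$. Parts (a) and (b) show that, off the drift-pitchfork surface, stable SW, MW and chaos can occur only where TW exist. Part (a) follows from known gradient and mixed-potential arguments~\cite{Spurious,BM}. Parts (b) and (c) are the new content.

The proof uses functions $K(X,Y,R)$ that satisfy a balance law
\begin{equation}\label{eq:bal}
\dot K=\tau K-G,\qquad G\ge0 .
\end{equation}
For $L\ne0$ this gives $\frac{d}{dt}(K/|L|)=-G/|L|$, so $K/|L|$ is a Lyapunov function. Table~\ref{tab:K} lists the three choices we need.

\begin{table}[h]
\caption{Solutions of Eq.~\eqref{eq:bal}. The function $F$ and the region $\mathcal U$ are constructed in Appendices~\ref{app:K} and \ref{app:proof}.}\label{tab:K}
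\begin{tabular}{c||c|c}
 & Function & Range of validity\\ \hline
$K_1$ & $F(s)-2gR/\omega$ & Eq.~\eqref{eq:cond}, all states\\
$K_2$ & $\exp[(2\omega^2I-4g\omega R+gP_-)/(4\Omega^2)]$ & $\Omega^2>|g|C_0$, large times\\
$K_3$ & $R$ & $g<-\omega$, states in $\mathcal U$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:alt}
Let $K$ and $G$ be smooth, and suppose that Eq.~\eqref{eq:bal} holds along an orbit for large times. Let $\Lambda$ be the limit set of the orbit. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Lambda$ contains an orbit on which $G\equiv0$;
\item[(ii)] $\Lambda$ contains a point with $L=0$ and $K\le0$;
\item[(iii)] the orbit is mirror-symmetric and drift-unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $L\neq0$, so that $K/|L|$ is eventually nonincreasing. If $\Lambda$ contains a point with $L\ne0$, then $K/|L|$ has a finite limit and is constant on the orbit through that point. This gives (i). Otherwise $L\to0$, and $K\le\mathrm{const}\cdot|L|$ gives (ii).

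Now let $L\equiv0$ and suppose that (ii) fails. Then $K$ eventually lies between positive constants, and
\[
\int^t\tau\,dt'=\ln K+\int^t (G/K)\,dt'+\mathrm{const}.
\]
If the last integral diverges, (iii) holds. If it converges, then $G\to0$ by uniform continuity, and (i) holds.
\end{proof}

Appendix~\ref{app:proof} deduces Theorem~\ref{th:main} from this lemma.

\section{The Hopf bifurcation of traveling waves is always supercritical}\label{sec:hopf}

On the Hopf surface $\mathcal H=0$, the polynomial~\eqref{eq:char} factorizes as $(\lambda+4\varepsilon)(\lambda^2+2\Omega^2)$. The modulation frequency at onset is therefore always $\sqrt2$ times the frequency of the TW.

\begin{theorem}\label{th:hopf}
Suppose that the TW exist and $\mathcal H=0$. Put $w=\Omega^2/(2\varepsilon^2)$, $\rho=1+w$ and $c=\rho\alpha/\chi$. In the normalization of Appendix~\ref{app:hopf}, the cubic coefficient $\ell$ of the Hopf normal form satisfies
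\begin{equation}\label{eq:ell}
\operatorname{Re}\ell=-\frac{(c^2-\rho^2)\left[3(3+2w)c^2+3+w+12w^2+6w^3\right]+6w^2(2+w)\rho^2}{16c^2(4+w)}<0 .
\end{equation}
Consequently, stable MW exist at all nearby parameter values with $\mathcal H<0$.
\end{theorem}

The formula is derived in Appendix~\ref{app:hopf}, and its sign follows from $c>\rho$. The last assertion is the Hopf theorem~\cite{Kuz}: if $\operatorname{Re}\ell<0$ and the remaining eigenvalue is negative, a small hyperbolic stable cycle exists at nearby parameters where the complex pair is unstable. In particular, the Hopf surface contains no Bautin point.

\section{The decoupled transition separates the routes to traveling states}\label{sec:routes}

Fix $\varepsilon>0$ and $\delta$, and increase $\alpha$. We call the route \emph{direct} if an SS or the TW are selected for every $\alpha>\chi$ with $\Omega^2\ne0$. A direct route has no stable SW, no MW, no chaos and no bistability between SS and TW. Define
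\begin{equation}
\begin{aligned}
\varepsilon_-^2&=2\chi^2+\tfrac12\delta\bigl(\delta+\sqrt{\delta^2+4\chi^2}\bigr),\\
\varepsilon_+^2&=6\chi^2+\tfrac12\delta\bigl(\delta+\sqrt{\delta^2+8\chi^2}\bigr).
\end{aligned}
\end{equation}
Then $\varepsilon_->\max(\chi,\delta)$ and $3\chi^2<\varepsilon_+^2-\varepsilon_-^2<5\chi^2$. In the terminology of Ref.~\onlinecite{T26}, $\varepsilon=\delta$ is the decoupled transition, and $\varepsilon=\varepsilon_-$ is the line where the drift-pitchfork and saddle-node infinite period bifurcations meet.

\begin{theorem}\label{th:routes}
If $0<\varepsilon\le\delta$ or $\varepsilon\ge\varepsilon_+$, the route is direct. If $\max(0,\delta)<\varepsilon<\varepsilon_-$, stable MW exist on an open interval of $\alpha$. Hence, for $0<\varepsilon<\varepsilon_-$, the route is direct if and only if $\varepsilon\le\delta$.
\end{theorem}

\begin{proof}
If $\varepsilon\le\delta$, then $g>0$ for all $\alpha>\chi$, and Theorem~\ref{th:main} applies.

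Let $\varepsilon>\delta$. The function $\omega+g$ increases strictly with $\alpha$, starting from $\delta-\varepsilon<0$ at $\alpha=\chi$. It has a single zero $\alpha_{\rm DP}$, and $\Omega^2<0$ for $\chi<\alpha<\alpha_{\rm DP}$. For $k=1,2$,
\begin{equation}\label{eq:quad}
kab+(a-b)g=\frac{\varepsilon}{\alpha^2}\left[k\varepsilon\alpha^2+2\chi\delta\alpha-(k+2)\chi^2\varepsilon\right].
\end{equation}
The bracket is negative at $\alpha=\chi$ and has a single root $\alpha_k>\chi$. At this root, $g=-k\omega^2\varepsilon/(2\alpha\chi)$. Thus $\alpha_k\le\alpha_{\rm DP}$ holds exactly when $k\omega\varepsilon\ge2\alpha\chi$ at $\alpha=\alpha_k$.

This inequality means that $z=(\varepsilon^2-4\chi^2/k^2)^{1/2}$ is real and positive and that $\alpha_k\ge\chi\varepsilon/z$. Inserting $\alpha=\chi\varepsilon/z$ into the bracket turns the last condition into $z^2-\delta z-2\chi^2/k\ge0$. For $k=1$ this is $\varepsilon\ge\varepsilon_+$, and for $k=2$ it is $\varepsilon\ge\varepsilon_-$.

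If $\varepsilon\ge\varepsilon_+$, condition~\eqref{eq:cond} therefore holds for all $\alpha\ge\alpha_{\rm DP}$, and the route is direct.

If $\varepsilon<\varepsilon_-$, then $\alpha_{\rm DP}<\alpha_2$. On $(\alpha_{\rm DP},\alpha_2]$ we have $-\omega<g<0$, so the TW exist. By Eq.~\eqref{eq:quad}, $\mathcal H<0$ at $\alpha_{\rm DP}$ and $\mathcal H=\Omega^2>0$ at $\alpha_2$. Theorem~\ref{th:hopf}, applied at the first zero of $\mathcal H$ in between, gives stable MW.
\end{proof}

The TB criterion of Ref.~\onlinecite{T26}, that stable MW occur at onset for $\delta<0$ but not for $\delta>0$, is the limit $\varepsilon\to0$ of this result. Theorem~\ref{th:routes} needs no nondegeneracy of the normal form. It includes $\delta=0$ and holds in a full neighborhood of the codimension-three point $(\varepsilon,\delta,\alpha)=(0,0,\chi)$.

A direct route need not consist of a single transition. Take $(\chi,\varepsilon,\delta)=(1,10,7)$, for which $\varepsilon>\varepsilon_+$ and $\Omega^2=\alpha^2-1-(7-10/\alpha)^2$. At $\alpha=1.1$, $1.5$, $3$ and $6$, the signs of $\Omega^2$ are $-$, $+$, $-$ and $+$. The selected state thus follows the sequence
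\[
\text{anti-phase SS}\to\text{TW}\to\text{in-phase SS}\to\text{TW}.
\]
Stronger nonreciprocity can therefore stop the motion for all initial conditions without mirror symmetry. The repeated sign change is implicit in the drift-pitchfork condition of Ref.~\onlinecite{T26}. Theorem~\ref{th:main} shows that it is a change of the only stable state.

\section{Weak driving and coupling extend the selection to the field equations}\label{sec:pde}

\begin{theorem}\label{th:pde}
Let $(\varepsilon,\delta,\chi,\alpha)$ satisfy part (b) or (c) of Theorem~\ref{th:main}. Consider Eqs.~\eqref{eq:pde} with parameters $h(\varepsilon,\delta,\chi,\alpha)$, where $h>0$ is sufficiently small. The selected state continues to an asymptotically stable SS or pair of TW. Every solution with initial data in $H^2$ either converges to this state or is asymptotic to a mirror-symmetric, drift-unstable solution.
\end{theorem}

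The initial data need not be small, and the ratios of the four parameters are not restricted further. The proof is in Appendix~\ref{app:pde}. It also shows that the stable MW of Theorem~\ref{th:hopf} persist for small $h$.

\section{Discussion and conclusion}\label{sec:conc}

The TB normal form predicts the states that appear close to one point of the phase diagram. The balance law~\eqref{eq:bal} determines the long-time behavior for all initial conditions in unbounded regions of it. Together with the Hopf coefficient, it gives a sharp criterion for $0<\varepsilon<\varepsilon_-$: the route to traveling waves is direct exactly when the chasing species $\psi$ does not form a pattern on its own, that is, when $\varepsilon-\delta\le0$. Since positive cubic coefficients can be scaled out, the results also apply to other one-mode equations of the form~\eqref{eq:ode}.

Three questions remain open. First, in the band $\varepsilon_-\le\varepsilon<\varepsilon_+$, the results of Ref.~\onlinecite{T26} suggest a direct route, but Theorem~\ref{th:main} misses a bounded interval of $\alpha$. Second, where the TW exist and neither condition in part (c) holds, we prove neither uniqueness of the MW nor absence of chaos. Our description of the codimension-three point is therefore not a complete unfolding. Third, Theorem~\ref{th:pde} concerns a domain of one wavelength and does not address sideband instabilities.

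\appendix

\section{Construction of the balance laws}\label{app:K}

\begin{lemma}\label{lem:K}
Suppose that $ab+(a-b)g\ge0$. Then there is $\beta\ge0$ such that
\[
K_1=F(s)-\frac{2g}{\omega}R,\qquad F(s)=(2+\beta)e^{s/(2+\beta)}-\beta,
\]
satisfies Eq.~\eqref{eq:bal} with $G>0$ unless $p=q=0$.
\end{lemma}

\begin{proof}
Put $E=F'=e^{s/(2+\beta)}$ and $\mu=IE-F=sE-\beta(E-1)$. Equations~\eqref{eq:stokes} and \eqref{eq:I} give $\dot K_1=\tau K_1-G$ with
\begin{equation}\label{eq:G}
G=\varepsilon ED^2+\left[\kappa(\mu+sE)-2g(E-1)\right]D+\varepsilon s\mu .
\end{equation}
At $s=0$ this equals $\varepsilon D^2$. For $s\ne0$, define
\[
m_1=\frac{sE}{E-1},\qquad m_2=\frac{\mu}{E-1}=m_1-\beta ,
\]
and extend both by continuity to $s=0$. The function $m_1$ is positive and increasing in $s$. Since $\mu'=(2+s)E'$ and $\mu(0)=0$, the number $m_2$ is the mean of $2+\sigma$ over $\sigma$ between $0$ and $s$, with the increasing weight $E'(\sigma)$. Hence $m_2>0$ for $s\ge-2$, and $1<m_2(-2)<2$.

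For $s\ne0$, the quadratic~\eqref{eq:G} is positive for all $D$ if its discriminant is negative, that is, if
\begin{equation}\label{eq:disc}
|\kappa(m_1+m_2)-2g|<2\varepsilon\sqrt{m_1m_2}.
\end{equation}

For $g\ge0$, choose $\beta=2g/\kappa$. The left side of \eqref{eq:disc} is then $2\kappa m_2$, and the inequality follows from $\kappa<\varepsilon$ and $m_2\le m_1$.

For $g<0$, consider the ratio $m_1/m_2=1+\beta/m_2$ at $s=-2$. It varies continuously from $1$ to $\infty$ as $\beta$ runs over $[0,\infty)$. Choose $\beta$ so that it equals $\varepsilon^2/\kappa^2$. The expression $2\varepsilon\sqrt{m_1m_2}-\kappa(m_1+m_2)$ increases with $m_1$, because its derivative is at least $2(\varepsilon-\kappa)$. Its minimum is therefore attained at $s=-2$ and equals
\[
m_2(-2)\,\frac{\varepsilon^2-\kappa^2}{\kappa}>\frac{ab}{\kappa}\ge-2g .
\]
This proves \eqref{eq:disc}.
\end{proof}

By convexity, $F\ge I$ with equality only at $I=2$. In particular, $F>0$.

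For $K_2$, Eqs.~\eqref{eq:stokes}--\eqref{eq:P} give Eq.~\eqref{eq:bal} with
\begin{equation}\label{eq:G2}
G=\frac{K_2}{\Omega^2}\left[ap^2(\Omega^2+gaX)+bq^2(\Omega^2-gbY)\right].
\end{equation}
If $\Omega^2>|g|C_0$, both inner brackets are eventually bounded below by a positive constant, by Eq.~\eqref{eq:bound}.

For $K_3=R$ we have $G=-\omega D$.

\section{Proof of Theorem~\ref{th:main}}\label{app:proof}

\subsection{Part (a)}

Put $U_\pm(z)=-\frac12(\varepsilon\pm\delta)|z|^2+\frac34|z|^4$ and
\[
\mathcal F=(\chi-\alpha)U_+(\phi_1)+(\chi+\alpha)U_-(\psi_1)+(\chi^2-\alpha^2)\operatorname{Re}(\bar\phi_1\psi_1).
\]
Then $\dot{\mathcal F}=-(\chi-\alpha)|\dot\phi_1|^2-(\chi+\alpha)|\dot\psi_1|^2$. LaSalle's principle settles the case $\alpha<\chi$.

For $\alpha=\chi$, the amplitude $\psi_1$ moves monotonically along a ray, so $\int^\infty|\dot\psi_1|\,dt<\infty$. The bounded function $U_+(\phi_1)+2\chi\operatorname{Re}(\bar\phi_1\psi_1)$ has derivative $-|\dot\phi_1|^2+2\chi\operatorname{Re}(\bar\phi_1\dot\psi_1)$. Thus $\int^\infty|\dot\phi_1|^2dt<\infty$, and both velocities tend to zero by uniform continuity.

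For $\alpha>\chi$ and $\varepsilon\le0$, put $2\mathcal T=(\alpha-\chi)|\dot\phi_1|^2+(\alpha+\chi)|\dot\psi_1|^2$. Differentiating Eqs.~\eqref{eq:ode} gives
\[
\frac{d}{dt}(\mathcal T-\delta\mathcal F)\le(\alpha-\chi)(\varepsilon-3|\phi_1|^2)|\dot\phi_1|^2+(\alpha+\chi)(\varepsilon-3|\psi_1|^2)|\dot\psi_1|^2\le0 .
\]
The middle expression vanishes identically only on steady states, so LaSalle's principle applies again.

\subsection{Part (c)}

The TW are linearly stable. Under condition~\eqref{eq:cond} we have $\mathcal H\ge\Omega^2+ab>0$. Under the other condition, Eq.~\eqref{eq:bound} applied to the TW gives $a\le C_0$. Then $\Omega^2>|g|a$, and again $\mathcal H>0$.

Apply Lemma~\ref{lem:alt} with $K_1$ or $K_2$, respectively. Both functions are positive: for $K_1$, the inequality $2|R|\le I\le F$ gives $K_1\ge(1-|g|/\omega)F$. This excludes alternative (ii).

In alternative (i), the limit set contains an orbit with $p\equiv q\equiv0$. Equation~\eqref{eq:stokes} then gives $R=g/\omega$, so this orbit is a TW. Since the TW is a sink, the original orbit converges to it.

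\subsection{Part (b)}

Here $|g|>\omega$. No orbit has $p\equiv q\equiv0$, because this would require $|R|=|g|/\omega>1$.

\emph{Step 1: a trapping region for $g<-\omega$.} Let $\mathcal U=\{Y\ge1,\ Y\ge X\}$. On its boundary,
\[
\begin{aligned}
Y=1\ge X:&\qquad \dot Y=-2g+2\omega R\ge2(|g|-\omega)>0,\\
X=Y\ge1:&\qquad \dot D=2X[2g-(a-b)p]-4\omega R\le-4(|g|-\omega)X<0 .
\end{aligned}
\]
An orbit that enters $\mathcal U$ therefore stays there. Its limit set lies in the interior, where $-\omega D>0$.

Suppose that an orbit never enters $\mathcal U$. Its limit set is then disjoint from $\mathcal U$, so $P_+>0$ on the limit set. Along the orbit, $s\ge0$ implies $D>0$, and then Eq.~\eqref{eq:I} gives $\dot s\le-2\varepsilon s$. Hence $s\le0$ on the limit set. Eliminating $D$ from the second form of Eq.~\eqref{eq:I} yields
\[
2(\kappa-g)\tau=\kappa\dot I+2g\varepsilon s+2\kappa P_+ .
\]
The sum of the last two terms is eventually bounded below by a positive constant, so $\int^t\tau\,dt'\to+\infty$. Since $L$ is bounded, this forces $L\equiv0$. The orbit is therefore mirror-symmetric and drift-unstable.

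\emph{Step 2: a planar region.} In the real $(u,v)$-plane, define
\[
\begin{aligned}
g>\omega:&\qquad K=K_1,& \mathcal D&=\{K_1\le0,\ u>0\},\\
g<-\omega:&\qquad K=K_3,& \mathcal D&=\{u\le0,\ v\ge1,\ v\ge-u\}.
\end{aligned}
\]
Both regions are simply connected. For the first, use the polar angle $\theta$ and write $K_1\le0$ as $F/I\le(g/\omega)\sin2\theta$. Since $(F/I)'=\mu/I^2$ has the sign of $s$, the function $F/I$ decreases from $\infty$ to $1$ and then increases to $\infty$. Thus $\mathcal D$ is a topological disc in the first quadrant.

The flow enters $\mathcal D$ strictly. In the first case, $\dot K_1=-G<0$ on the boundary, because $p=q=L=0$ gives $K_1=2(1\mp g/\omega)\ne0$. In the second case, use Step 1 together with $\dot R=\omega D<0$ at $u=0$.

The planar vector field $\mathbf f$ has divergence $\tau-2aX-2bY$. In the interior of $\mathcal D$ we have $K<0$, and Eq.~\eqref{eq:bal} gives
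\[
\operatorname{div}\frac{\mathbf f}{|K|}=-\frac{2aX+2bY+G/|K|}{|K|}<0 .
\]
By Dulac's criterion, $\mathcal D$ contains no closed orbit. By the Poincar\'e-Bendixson theorem, the limit set of every orbit in $\mathcal D$ contains an equilibrium.

\emph{Step 3: the equilibrium.} At an equilibrium in $\mathcal D$ we have $G>0$, so $\tau=G/K<0$. With $\xi=v/u$, the equilibrium conditions read
\[
aX=a+g-\omega\xi,\qquad bY=b-g+\omega/\xi,\qquad \tau=\omega(\xi-1/\xi).
\]
Thus $0<\xi<1$ if $g>\omega$, and $\xi<-1$ if $g<-\omega$. The relation $Y=\xi^2X$ becomes
\[
Q(\xi)=b\omega\xi^4-b(a+g)\xi^3+a(b-g)\xi+a\omega=0 .
\]
By Descartes' rule, $Q$ has at most two positive roots if $g>\omega$, and at most two negative roots if $g<-\omega$. Moreover, $Q$ is positive at $0$ and $\pm\infty$, while $Q(\pm1)=(a+b)(\omega\mp g)$ is negative in the respective case. The admissible interval therefore contains exactly one root, and $Q'(\xi)<0$ there.

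At this equilibrium, the planar Jacobian has trace $\tau-2aX-2bY<0$ and determinant $-2XQ'(\xi)>0$. The eigenvalue in the $L$-direction is $\tau<0$. The equilibrium is thus a sink of the full reduced system. By Step 2, its open basin of attraction contains $\mathcal D$.

\emph{Step 4: conclusion.} Apply Lemma~\ref{lem:alt} with $K_1$ if $g>\omega$. If $g<-\omega$, apply it with $K_3$ to the orbits that enter $\mathcal U$; the others were treated in Step 1. Alternative (i) is impossible in both cases. In alternative (ii), the limit set meets a translate of $\mathcal D$, so the orbit converges to the sink. The sign of $\xi$ gives the stated alignment. \qed

\section{Derivation of the Hopf coefficient}\label{app:hopf}

Choose the unit of time so that $a+b=2\varepsilon=1$. Put $d=a-b=\chi/\alpha$, $c=d-2g$ and $n=4(\omega R-g)$. Equations~\eqref{eq:stokes} become
\begin{equation}\label{eq:sDn}
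\begin{aligned}
\dot s&=-s-cD-2P_+,\\
\dot D&=-cs-D-n-2P_-,\\
\dot n&=(c-d)s+(c^2-cd+4\Omega^2)D+\tau n,
\end{aligned}
\end{equation}
where $4P_+=s^2+D^2+2dsD$ and $4P_-=d(s^2+D^2)+2sD$.

The linear part has characteristic polynomial $\lambda^3+2\lambda^2+(1-cd+4\Omega^2)\lambda+4\Omega^2$, which is Eq.~\eqref{eq:char}. At $\mathcal H=0$ we have $cd=1+w=\rho$ with $w=2\Omega^2$, in agreement with the definition of $c$ in Theorem~\ref{th:hopf}.

Equation~\eqref{eq:P} reads $\tau n=\dot P_-+2P_-+2cP_++4T$, where $T=a^2p^3-b^2q^3$. Eliminating $n$ from Eqs.~\eqref{eq:sDn}, and using the first equation for $D$, gives
\begin{equation}\label{eq:scalar}
\begin{aligned}
(\partial_t+2)(\partial_t^2+w)s&=c(3\partial_t+2)P_--2(\partial_t^2+\partial_t+w-1)P_++4cT,\\
cD&=-(\partial_t+1)s-2P_+ .
\end{aligned}
\end{equation}

Let $\lambda=\mathrm i\sqrt w$ and $\zeta=1+\lambda$, so that $\zeta\bar\zeta=\rho$. We expand
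\[
\binom sD=|A|^2\binom{s_0}{D_0}+\left[Ae^{\lambda t}\binom{c}{-\zeta}+A^2e^{2\lambda t}\binom{s_2}{D_2}+\mathrm{c.c.}\right]+\dots,
\qquad \dot A=\ell|A|^2A .
\]
At second order, the mean values and second harmonics of $P_\pm$ are
\[
\begin{aligned}
2P_{+,0}&=c(c-d),& 4P_{+,2}&=c^2+\zeta^2-2\zeta\rho,\\
2P_{-,0}&=c(\rho+d^2-2),\qquad& 4P_{-,2}&=\zeta^2(d-c).
\end{aligned}
\]
Equations~\eqref{eq:scalar} then give $s_0=\rho$, $D_0=-c$ and
\[
\begin{aligned}
12\lambda s_2&=-c^2(7+3\lambda)+\zeta^2(7-9\lambda),\\
12\lambda\,cD_2&=c^2(7+11\lambda+6\lambda^2)-\zeta\rho(7+6\lambda).
\end{aligned}
\]

Denote the coefficients of $|A|^2Ae^{\lambda t}$ by a subscript $1$. Using $p=(s+D)/2$ and $q=(s-D)/2$ for the last one, we find
\[
\begin{aligned}
2cP_{+,1}&=\zeta(c^2-\rho^2)+(c^2-\rho\bar\zeta)s_2+\lambda\bar\zeta\,cD_2,\\
2c^2P_{-,1}&=c^2(\rho^2-c^2)+c^2\lambda\bar\zeta s_2+(c^2-\rho\bar\zeta)\,cD_2,\\
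8c^2T_1&=-\tfrac32\left[2\lambda^2c^4+\zeta\left(c^4+c^2\rho(\rho-3)+\rho^3\right)\right].
\end{aligned}
\]
The resonant part of the first of Eqs.~\eqref{eq:scalar}, multiplied by $2c$, is
\[
4c^2\lambda(\lambda+2)\,\ell=\Gamma,\qquad
\Gamma=(2+3\lambda)\,2c^2P_{-,1}+2\bar\zeta\,2cP_{+,1}+8c^2T_1 .
\]
Substitution gives
\[
12\Gamma=c^4(9\lambda^3-16\lambda-5)+c^2\bar\zeta(10+24\lambda-5\lambda^2-54\lambda^3-27\lambda^4)-\rho^2\bar\zeta(5+3\lambda).
\]
We multiply by $2-\lambda$, keep the part that is odd in $\lambda$, and set $\lambda^2=-w$. The result is
\[
\operatorname{Re}\ell=-\frac{3(3+2w)c^4-(6+23w+9w^2)c^2-(3+w)\rho^2}{16c^2(4+w)} .
\]
Dividing the numerator by $c^2-\rho^2$, with remainder, gives Eq.~\eqref{eq:ell}. \qed

\section{Proof of Theorem~\ref{th:pde}}\label{app:pde}

\emph{Absorption.} Let $W=(\phi,\psi)$ and
\[
\mathcal E=\tfrac12\|(k_c^2+\partial_x^2)W\|_2^2+\tfrac14\int(\phi^4+\psi^4)\,dx .
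\]
Below, $C$ denotes constants independent of $h$ and of the initial data. Testing Eqs.~\eqref{eq:pde} with $W$ and with $\partial_tW$ gives
\[
\tfrac12\tfrac{d}{dt}\|W\|_2^2\le Ch\|W\|_2^2-2\mathcal E,\qquad \dot{\mathcal E}\le Ch^2\|W\|_2^2 .
\]
Since $\|W\|_2^4\le C\mathcal E$, the first inequality bounds the upper limits of $\|W\|_2^2$ and of $\int_t^{t+1}\mathcal E\,dt'$ by $Ch$. The second then gives $\limsup_{t\to\infty}\|W\|_{H^2}^2\le Ch$.

\emph{Reduction.} At $h=0$, the linear operator has a four-dimensional kernel, and the rest of its spectrum lies in $(-\infty,-k_c^4]$. We use the equivariant center manifold theorem with parameters (Ref.~\onlinecite{HI}, Chap.~2). It provides an O(2)-invariant center manifold, of any finite smoothness, in a neighborhood of the origin independent of small $h$. Every solution that stays in this neighborhood converges exponentially to a solution on the manifold. By the absorption estimate, this applies to all solutions.

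The linear terms do not mix Fourier modes. The manifold is therefore cubic in the amplitudes, and the correction to Eqs.~\eqref{eq:ode} is quintic. Scale the amplitudes by $\sqrt h$ and time by $1/h$, and write $z=(u,v)$. We obtain the flow of Section~\ref{sec:eq} plus an equivariant term $\mathbf r(z)$, with $\mathbf r(0)=0$, that is $O(h)$ in $C^1$ on bounded sets. All orbits of interest eventually lie in a fixed ball $B$, which we take large enough to be forward invariant.

Hyperbolic sinks and cycles persist modulo translations. A continued SS remains mirror-symmetric by local uniqueness, so it does not drift.

By symmetry, the set $L=0$ remains invariant. Hence $\nabla L\cdot\mathbf r$ vanishes there, and its gradient is $O(h|z|)$. Since $L$ is the determinant of the real $2\times2$ matrix $(u,v)$, the distance from $z$ to this set is at most $\sqrt2|L|/|z|$. It follows that $\dot L=\tau_hL$ with $|\tau_h-\tau|\le Ch$ on $B$. Drift instability for $h>0$ refers to $\tau_h$.

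\emph{Selection.} We use the compactness argument familiar from average Lyapunov functions~\cite{Hutson}. Let $\mathcal K\subset B$ be the compact set of points that are not attracted to the selected state at $h=0$. By Theorem~\ref{th:main}, each point of $\mathcal K$ satisfies $\int_0^t\tau\,dt'>2$ for some $t\ge1$.

A finite cover of $\mathcal K$ then gives an open set $\mathcal O\supset\mathcal K$ and a time $t_*$ with the following property. For small $h$, every orbit starting in $\mathcal O$ satisfies $\int_0^t\tau_h\,dt'>1$ for some $t\in[1,t_*]$.

The compact set $B\setminus\mathcal O$ lies in the unperturbed basin of attraction, and hence in the perturbed basin for small $h$. An orbit that is not attracted therefore stays in $\mathcal O$ forever. Iterating the previous estimate gives $\int_0^t\tau_h\,dt'\to+\infty$. Since $L$ is bounded, this forces $L\equiv0$. \qed

\end{document}
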